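\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\zb}{\bar{z}}
\newcommand{\sca}[2]{\langle\langle #1 \,|\, #2 \rangle\rangle}

\title{Closed-form associated functions and Jordan structure of models with arbitrary anharmonic oscillator complex interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The two-dimensional model of Cannata, Ioffe, and Nishnianidze, an isotropic oscillator with an additional complex interaction $4a\zb F'(\zb)$, is solved for every entire function $F$. For anharmonic interactions, its normalized associated functions were known up to the fifth excited state of the quartic oscillator, and up to the second one with a cubic or a sextic term added. Here all of them are obtained from one closed formula, by means of an exact similarity transformation that preserves the scalar product. The resolution of identity is proved to converge on a function space independent of $F$. The Jordan structure is also determined: if $\zb^{2p}$ is the lowest even power in the interaction, the $n$th level splits into $\min(p,n+1)$ blocks, so that the single block assumed in earlier work requires a quadratic term. The Hamiltonian is diagonalizable if and only if the interaction is odd. For polynomial interactions, this is also the condition for superintegrability.
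\end{abstract}

\section{Introduction}

Exactly solvable anharmonic oscillators are rare, but complex potentials provide some. Such potentials may have a real spectrum \cite{bender07, mosta10} and may even leave the spectrum of the unperturbed problem unchanged \cite{guillemin83}. The Hamiltonian need not be diagonalizable, however \cite{mosta02, caliceti}. Solving the model then means finding its Jordan blocks and the associated functions that fill them.

Cannata, Ioffe, and Nishnianidze added to the two-dimensional isotropic oscillator first a quadratic \cite{cannata10} and then an arbitrary polynomial \cite{cannata12} in $\zb = x_1 - {\rm i}x_2$. From shape invariance, they obtained an equidistant spectrum $E_n$ and one wavefunction per level. Assuming one Jordan block per level, they set up recursive differential equations for the associated functions. In the quartic case, they solved the first two steps up to integration constants and completed the blocks $n=1$ and 2.

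Marquette and Quesne \cite{mq21} replaced these equations by an ansatz in terms of ladder operators, whose coefficients are calculated level by level. They reached $n=5$ for the quartic oscillator and $n=2$ in the presence of a cubic or a sextic term. As far as we know, these are the most extensive results on the anharmonic Jordan blocks. Constructions valid for all $n$ exist for quadratic Hamiltonians \cite{cannata10, mq22a}, including the resonant Pais-Uhlenbeck models studied recently \cite{fring26a, fring26b}. Ladder operators have also been found for a related superintegrable system with a cubic potential \cite{mq22b}.

The aim of this paper is to solve the problem for all levels and all interactions at once. We obtain the normalized associated functions in closed form (Eqs.~(\ref{eq:main-z}) and (\ref{eq:main})), prove their completeness (Eq.~(\ref{eq:complete})), and derive the Jordan structure instead of assuming it (Eq.~(\ref{eq:blocks})). Two known ideas are used. The first is the averaging of a perturbation over a periodic flow \cite{weinstein, guillemin13}. It usually gives an asymptotic expansion, but here its first step is exact. The second is the normalization of a Jordan chain by the square root of a power series, familiar from the theory of indefinite scalar products \cite{gohberg}. Here that series can be written down explicitly.

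In Section~2, we recall the model, specify its state space, and bring it to normal form. Section~3 contains the general solution. It is applied to the quartic oscillator in Section~4 and to cubic and sextic terms in Section~5. The integrals of motion are determined in Section~6, and Section~7 concludes. The Appendix gives a second proof of the orthonormality relations, lists the sixth excited level, and corrects some coefficients of \cite{mq21}.

\section{Shape invariant model with arbitrary anharmonic complex interaction}

\subsection{The model and its ladder operators}

With $z = x_1 + {\rm i}x_2$ and $a>0$, the Hamiltonian of \cite{cannata12} is
\begin{equation}
  H = -4\partial_z\partial_{\zb} + 4a^2 z\zb + 4a\zb F'(\zb), \qquad F(\zb) = \sum_{k\ge1} f_k \zb^k.
  \label{eq:H}
\end{equation}
We have set $F(0)=0$, which does not affect $H$. In \cite{cannata12, mq21}, $F$ is a polynomial. Here it may be any entire function, with real or complex coefficients. The ladder operators introduced in \cite{cannata12} and \cite{mq21} are, respectively,
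\begin{equation}
  A^{\pm} = \partial_z \mp a\zb, \qquad B^{\pm} = \partial_{\zb} \mp az \mp F'(\zb).
\end{equation}
The known wavefunctions are the multiples of $\zb^n\Psi_0$, with energy $E_n$, where
\begin{equation}
  \Psi_0 = e^{-az\zb - F(\zb)}, \qquad E_n = 4a(n+1), \qquad n=0,1,2,\ldots.
\end{equation}
The problem considered in those papers is to find functions $\Psi_{n,m}$, $0\le m\le n$, such that
\begin{align}
  (H-E_n)\Psi_{n,m} &= \Psi_{n,m-1}, \label{eq:cond1} \\
  \sca{\Psi_{n,m}}{\Psi_{n',m'}} \equiv \int \Psi_{n,m}\Psi_{n',m'}\, d{\bf x} &= \delta_{n,n'}\,\delta_{m+m',n}.
  \label{eq:cond2}
\end{align}
Throughout, a function with a negative second index is zero.

It is convenient to work with
\begin{equation}
  u = -\frac{A^+}{2a}, \qquad v = \frac{A^-}{2a}, \qquad s = az - \partial_{\zb}, \qquad t = az + \partial_{\zb},
\end{equation}
so that $B^+ = -s-F'(\zb)$ and $B^- = t+F'(\zb)$. The only nonvanishing commutators among them are
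\begin{equation}
  [t,u] = [v,s] = 1. \label{eq:ccr}
\end{equation}
Since $\zb = u+v$, the Hamiltonian becomes
\begin{equation}
  H = 4a(N+1) + 4a(u+v)F'(u+v), \qquad N = ut+sv. \label{eq:H-uv}
\end{equation}
The interaction thus depends only on a raising operator $u$ and a lowering operator $v$ that commute with each other.

\subsection{State space and scalar product}

If $F$ is a polynomial of degree three or more, $\Psi_0$ grows in some sectors of the plane and is not square integrable. We must therefore say on which space $H$ acts and what the integral in (\ref{eq:cond2}) means.

Let $\varphi_0 = e^{-az\zb}$, and let $\D_J$ be the space of functions
\begin{equation}
  \Psi = \varphi_0 \sum_{j=0}^J z^j h_j(\zb), \qquad h_j \text{ entire}. \label{eq:D}
\end{equation}
Convergence in $\D_J$ will mean uniform convergence of each $h_j$ on compact sets. The state space is $\D = \bigcup_J \D_J$. It does not depend on $F$ and contains all the wavefunctions and associated functions of \cite{cannata12, mq21}. On the factor multiplying $\varphi_0$ in (\ref{eq:D}), the operators act as
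\begin{equation}
  u = \zb - \frac{\partial_z}{2a}, \qquad v = \frac{\partial_z}{2a}, \qquad s = 2az - \partial_{\zb}, \qquad
  t = \partial_{\zb}. \label{eq:action}
\end{equation}
Hence $u$, $v$, $t$, and $H$ are continuous on $\D_J$, $s$ is continuous from $\D_J$ to $\D_{J+1}$, and $v^{J+1}=0$ on $\D_J$.

For $\Psi,\Phi\in\D$, write $\Psi\Phi = e^{-2az\zb}\sum_{j,k} d_{jk} z^j \zb^k$, where $j$ takes finitely many values. On a disc centred at the origin, the angular integration removes the terms with $j\ne k$. The limit
\begin{equation}
  \sca{\Psi}{\Phi} = \lim_{r\to\infty} \int_{|z|<r} \Psi\Phi\, d{\bf x} = \sum_j \frac{\pi\, j!}{(2a)^{j+1}}\, d_{jj}
  \label{eq:sp}
\end{equation}
therefore exists. It is a symmetric bilinear form, continuous on each $\D_J$, and it agrees with the term-by-term integration used in \cite{cannata12}.

The right-hand side of (\ref{eq:sp}) vanishes when $\Psi\Phi$ is replaced by its derivative with respect to $z$. Indeed, $d_{jj}$ then becomes $(j+1)d_{j+1,j} - 2a\,d_{j,j-1}$ and the sum telescopes. The same holds for the derivative with respect to $\zb$. We may thus integrate by parts, which gives
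\begin{equation}
  \sca{u\Psi}{\Phi} = \sca{\Psi}{v\Phi}, \qquad \sca{s\Psi}{\Phi} = \sca{\Psi}{t\Phi}, \label{eq:transpose}
\end{equation}
and shows that $H$ is symmetric. These relations are equivalent to the rules by which scalar products are evaluated in \cite{mq21}.

We shall also need nonpolynomial functions of $u$ and $v$. For an entire function $g(x,y)$, define
\begin{equation}
  g(u,v) = \sum_{l\ge0} g_l(\zb)\, v^l, \qquad \text{where} \qquad g(\zb-y,y) = \sum_{l\ge0} g_l(\zb)\, y^l.
  \label{eq:calculus}
\end{equation}
On $\D_J$ the sum stops at $l=J$, so $g(u,v)$ is a continuous operator on that space. Since $\zb$ and $v$ commute, the map $g\mapsto g(u,v)$ preserves products and has its usual meaning for polynomials. From (\ref{eq:action}) and (\ref{eq:calculus}), we get
\begin{equation}
  [t, g(u,v)] = (\partial_x g)(u,v), \qquad [g(u,v), s] = (\partial_y g)(u,v), \label{eq:deriv}
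\end{equation}
and therefore
\begin{equation}
  [N, g(u,v)] = (x\partial_x g - y\partial_y g)(u,v). \label{eq:N-g}
\end{equation}
Moreover,
\begin{equation}
  \sca{g(u,v)\Psi}{\Phi} = \sca{\Psi}{g(v,u)\Phi}. \label{eq:g-transpose}
\end{equation}
For a polynomial $g$, this follows from (\ref{eq:transpose}). In general, take $\Psi,\Phi\in\D_J$ and write $g$ as a polynomial plus $x^{J+1}g^{(1)} + y^{J+1}g^{(2)}$, with $g^{(1)}$ and $g^{(2)}$ entire. By (\ref{eq:transpose}) and $v^{J+1}\Psi = v^{J+1}\Phi = 0$, the last two terms contribute to neither side.

\subsection{Exact normal form}

Let us expand the interaction in (\ref{eq:H-uv}) in monomials $u^iv^j$. By (\ref{eq:N-g}), those with $i\ne j$ are commutators with $N$, while the others commute with $N$. This suggests defining
\begin{align}
  \chi(x,y) &= -\sum_{\substack{i,j\ge0 \\ i\ne j}} \frac{i+j}{i-j}\binom{i+j}{i} f_{i+j}\, x^i y^j, \label{eq:chi}\\
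  W(\xi) &= 8a\sum_{k\ge1} k\binom{2k}{k} f_{2k}\, \xi^k. \label{eq:W}
\end{align}
The series for $\chi(x,y)$ and $W(xy)/(4a)$ are dominated by $\sum_k k|f_k|(|x|+|y|)^k$, so both functions are entire. They satisfy
\begin{equation}
  4a(x\partial_x - y\partial_y)\chi = W(xy) - 4a(x+y)F'(x+y), \qquad \chi(y,x) = -\chi(x,y). \label{eq:chi-prop}
\end{equation}

The operator $S = e^{\chi(u,v)}$ is continuous on each $\D_J$, with continuous inverse $e^{-\chi(u,v)}$. It commutes with the interaction. Equation (\ref{eq:N-g}) with $g=e^{\chi}$ and the first relation in (\ref{eq:chi-prop}) then yield
\begin{equation}
  S^{-1} H S = 4a(N+1) + W(K), \qquad K = uv. \label{eq:normal}
\end{equation}
Equation (\ref{eq:g-transpose}) and the second relation in (\ref{eq:chi-prop}) yield
\begin{equation}
  \sca{S\Psi}{S\Phi} = \sca{\Psi}{\Phi}. \label{eq:isometry}
\end{equation}
Both (\ref{eq:cond1}) and (\ref{eq:cond2}) can therefore be studied for the simpler operator (\ref{eq:normal}), which depends only on the even part of $F$.

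\section{Jordan structure and construction of all associated functions}

\subsection{Extended biorthogonal basis}

We start from the oscillator states
\begin{equation}
  \varphi_{n,m} = \frac{\gamma}{m!}\, u^{n-m} s^m \varphi_0, \qquad \gamma = \left(\frac{2a}{\pi}\right)^{1/2},
  \qquad 0\le m\le n.
\end{equation}
From $v\varphi_0 = t\varphi_0 = 0$, (\ref{eq:ccr}), and (\ref{eq:transpose}), it follows that
\begin{equation}
  N\varphi_{n,m} = n\varphi_{n,m}, \quad K\varphi_{n,m} = \varphi_{n,m-1}, \quad
  \sca{\varphi_{n,m}}{\varphi_{n',m'}} = \delta_{n,n'}\delta_{m+m',n}. \label{eq:phi}
\end{equation}
Since $K^{n+1}\varphi_{n,n}=0$, any formal power series in $K$ can act on $\varphi_{n,n}$. For two such series, Eq.~(\ref{eq:phi}) gives
\begin{equation}
  \sca{g(K)\varphi_{n,n}}{h(K)\varphi_{n',n'}} = \delta_{n,n'}\,[\xi^n]\, g(\xi)h(\xi), \label{eq:coef}
\end{equation}
where $[\xi^n]$ denotes the coefficient of $\xi^n$.

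Let $p\ge1$ be the smallest integer such that $f_{2p}\ne0$. Then $W$ vanishes to order exactly $p$ at the origin, and we may choose a power series $Y$ with
\begin{equation}
  Y(\xi)^p = W(\xi), \qquad Y(0)=0, \qquad Y'(0)\ne0.
\end{equation}
If $F$ is odd, then $W=0$, and we set $p=\infty$ and $Y(\xi)=\xi$. We now define
\begin{equation}
  \Psi_{n,m} = S\rho_{n,m}(K)\varphi_{n,n}, \qquad
  \rho_{n,m}(\xi) = Y(\xi)^{n-m}\left[\left(\frac{\xi}{Y(\xi)}\right)^{n+1} Y'(\xi)\right]^{1/2}. \label{eq:def}
\end{equation}
The series in square brackets has a nonzero constant term, so its square root exists. Its sign is chosen once for each $n$. As $\rho_{n,m}$ vanishes to order exactly $n-m$, the functions $\Psi_{n,0},\ldots,\Psi_{n,n}$ form a basis of the space $\V_n$ spanned by $S\varphi_{n,0},\ldots,S\varphi_{n,n}$.

By (\ref{eq:normal}), acting with $H-E_n$ multiplies $\rho_{n,m}$ by $W$. Hence
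\begin{equation}
  (H-E_n)\Psi_{n,m} = \Psi_{n,m-p}, \label{eq:chain}
\end{equation}
where the right-hand side vanishes for $m<p$. By (\ref{eq:isometry}) and (\ref{eq:coef}),
\begin{equation}
  \sca{\Psi_{n,m}}{\Psi_{n',m'}} = \delta_{n,n'} \operatorname*{Res}_{\xi=0}\, Y(\xi)^{n-m-m'-1}\, Y'(\xi)
  = \delta_{n,n'}\,\delta_{m+m',n}. \label{eq:ortho}
\end{equation}
In the last step, we used that $Y^{k-1}Y'$ is the derivative of a Laurent series for $k\ne0$, whereas $Y'/Y$ has residue one. Thus (\ref{eq:cond2}) holds for every $F$, and (\ref{eq:cond1}) holds whenever $f_2\ne0$.

\subsection{Completeness and Jordan blocks}

Let $\Psi\in\D_J$. By (\ref{eq:action}), $s^j h(\zb)\varphi_0$ equals $(2az)^j h(\zb)\varphi_0$ plus terms of lower degree in $z$. We can therefore write $S^{-1}\Psi = \sum_{j=0}^J s^j g_j(\zb)\varphi_0$, with entire functions $g_j(\zb) = \sum_k g_{jk}\zb^k$. Their Taylor series converge uniformly on compact sets, and $\zb^k\varphi_0 = u^k\varphi_0$. By the continuity of $s$ and $S$,
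\begin{equation}
  \Psi = \sum_{n=0}^{\infty}\ \sum_{j=0}^{\min(J,n)} g_{j,n-j}\, S u^{n-j}s^j\varphi_0
\end{equation}
in $\D_J$. The $n$th term belongs to $\V_n$. Its components in the basis (\ref{eq:def}) follow from (\ref{eq:ortho}) and the continuity of the scalar product. We obtain the resolution of identity
\begin{equation}
  \Psi = \sum_{n=0}^{\infty}\sum_{m=0}^n \Psi_{n,m}\,\sca{\Psi_{n,n-m}}{\Psi}, \qquad \Psi\in\D, \label{eq:complete}
\end{equation}
where the series over $n$ converges uniformly on compact subsets of the plane.

It follows that no eigenfunction or associated function has been missed. Suppose that $(H-E)^k\Psi=0$ for some $\Psi\in\D$ and some complex $E$. If $E_n\ne E$, then $(H-E)^k$ is invertible on $\V_n$. Since $H$ is symmetric, $\Psi$ is orthogonal to $\V_n$. By (\ref{eq:complete}), either $\Psi=0$, or $E=E_n$ and $\Psi\in\V_n$ for some $n$.

The eigenvalues of $H$ in $\D$ are therefore exactly the $E_n$, with algebraic multiplicity $n+1$. According to (\ref{eq:chain}), each Jordan chain consists of the functions $\Psi_{n,m}$ with a given value of $m$ modulo $p$. For finite $p$, the level $E_n$ thus has $\min(p,n+1)$ blocks, of dimensions
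\begin{equation}
  \left\lfloor\frac{n-j}{p}\right\rfloor + 1, \qquad j=0,1,\ldots,\min(p-1,n). \label{eq:blocks}
\end{equation}
There are three cases.
\begin{itemize}
\item[(i)] If $f_2\ne0$, each level is a single block of dimension $n+1$, as assumed in \cite{cannata12, mq21}.
\item[(ii)] If $1<p<\infty$, every excited level has several independent eigenfunctions. Blocks of dimension greater than one occur exactly for $n\ge p$.
\item[(iii)] If $F$ is odd, all the $\Psi_{n,m}$ are eigenfunctions, and $H$ is similar on $\D$ to the isotropic oscillator.
\end{itemize}
In particular, $H$ is diagonalizable if and only if $F$ is odd. In \cite{cannata12}, nondiagonalizability was inferred from the self-orthogonality of $\Psi_{n,0}$, $n\ge1$. That property holds in all three cases, so it is not sufficient.

In case (i), the solution of (\ref{eq:cond1}) and (\ref{eq:cond2}) in $\D$ is unique up to one sign per level. Indeed, any other solution lies in $\V_n$, and by (\ref{eq:cond1}) it has the form $\Psi'_{n,m} = g(H-E_n)\Psi_{n,m}$ with a polynomial $g$ of degree at most $n$. Then $\sca{\Psi'_{n,n}}{\Psi'_{n,m}} = [\xi^m]\,g(\xi)^2$ must equal $\delta_{m,0}$ for $0\le m\le n$, which forces $g=\pm1$.

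\subsection{Closed form of the associated functions}

To eliminate $S$ from (\ref{eq:def}), consider the formal power series in $\tau$
\begin{equation}
  e_{\tau} = e^{\tau s}\varphi_0 = e^{2a\tau z}\varphi_0, \qquad \varphi_{n,n} = \gamma\,[\tau^n]\,e_{\tau}.
\end{equation}
If $h$ is a series in $\tau$ whose coefficients are entire functions of $\zb$, then $v\,h e_{\tau} = \tau h e_{\tau}$. Equation (\ref{eq:calculus}) therefore gives
\begin{equation}
  g(u,v)\, h e_{\tau} = g(\zb-\tau,\tau)\, h e_{\tau}. \label{eq:symbol}
\end{equation}
We apply this to (\ref{eq:def}), where $\rho_{n,m}$ may be truncated at degree $n$. The result is
\begin{equation}
  \Psi_{n,m} = \gamma\, e^{-az\zb}\,[\tau^n]\Bigl\{\rho_{n,m}\bigl(\tau(\zb-\tau)\bigr)
  \exp\bigl[2a\tau z + \chi(\zb-\tau,\tau)\bigr]\Bigr\}. \label{eq:main-z}
\end{equation}

To express it in terms of the commuting operators $A^+$ and $B^+$, note that
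\begin{equation}
  e^{-\tau B^+}\Psi_0 = e^{F(\zb)-2F(\zb-\tau)}\, e_{\tau}. \label{eq:B-gen}
\end{equation}
The two sides agree at $\tau=0$, and both $\partial_{\tau}$ and $-B^+$ multiply the right-hand side by $2az+2F'(\zb-\tau)$, which proves the identity. Let us set
\begin{equation}
  \Theta(x,\tau) = \chi(x,\tau) - F(x+\tau) + 2F(x) = \sum_{j\ge1}\Theta_j(x)\,\tau^j. \label{eq:Theta}
\end{equation}
From (\ref{eq:chi}), we find
\begin{equation}
  \Theta_j(x) = -\binom{2j}{j} f_{2j}\,x^j - \sum_{\substack{i\ge1\\ i\ne j}}\frac{2i}{i-j}\binom{i+j}{i} f_{i+j}\,x^i.
  \label{eq:Theta-j}
\end{equation}
By (\ref{eq:symbol}) and (\ref{eq:B-gen}), $e^{\Theta(u,\tau)}e^{-\tau B^+}\Psi_0 = e^{\chi(\zb-\tau,\tau)}e_{\tau}$. Equation (\ref{eq:main-z}) thus becomes
\begin{equation}
  \boxed{\ \Psi_{n,m} = \gamma\,[\tau^n]\Bigl\{\rho_{n,m}(\tau u)\exp\bigl[\Theta(u,\tau)-\tau B^+\bigr]\Bigr\}\Psi_0,
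  \qquad u=-\frac{A^+}{2a},\ } \label{eq:main}
\end{equation}
for every entire $F$ and all $0\le m\le n$.

The coefficient of $\tau^l$ in the exponential is the finite sum
\begin{equation}
  P_l = \sum_{k_1+2k_2+\cdots+lk_l=l}\frac{X^{k_1}\Theta_2(u)^{k_2}\cdots\Theta_l(u)^{k_l}}{k_1!\,k_2!\cdots k_l!},
  \qquad X = \Theta_1(u)-B^+, \label{eq:P}
\end{equation}
with $P_0=1$. When $b\equiv f_2\ne0$, we have $Y=W$. On writing $W(\xi)=16ab\,\xi R(\xi)$ and $c_{n,0}=\gamma(16ab)^{n/2}$, Eq.~(\ref{eq:main}) reads
\begin{equation}
  \Psi_{n,m} = \frac{c_{n,0}}{(16ab)^m}\sum_{k=0}^m \sigma^{(n,m)}_k\, u^{n-m+k} P_{m-k}\Psi_0, \label{eq:finite}
\end{equation}
where
\begin{equation}
  \sigma^{(n,m)}_k = [\xi^k]\ R(\xi)^{\frac{n-1}{2}-m}\bigl[R(\xi)+\xi R'(\xi)\bigr]^{1/2}. \label{eq:sigma}
\end{equation}
For $F=b\zb^2$, we have $R=1$ and $P_l = (bA^+/a-B^+)^l/l!$, and (\ref{eq:finite}) reduces to the formula given in \cite{mq21} for the harmonic case.

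\section{Quartic anharmonic oscillator}

For $F=b\zb^2+\frac{\omega}{2}\zb^4$, the interaction is $8a(b\zb^2+\omega\zb^4)$. Equations (\ref{eq:W}) and (\ref{eq:Theta-j}) give
\begin{equation}
  W = 16ab\,\xi+48a\omega\,\xi^2, \qquad
  \Theta = -(2bu+6\omega u^3)\tau - 3\omega u^2\tau^2 + 2\omega u\tau^3,
\end{equation}
so that
\begin{equation}
  X = \frac{b}{a}A^+ - B^+ + \frac{3\omega}{4a^3}(A^+)^3, \qquad
  P_l = \sum_{i+2j+3k=l}\frac{X^i(-3\omega u^2)^j(2\omega u)^k}{i!\,j!\,k!}. \label{eq:P-quartic}
\end{equation}
For $b\ne0$, we have $R=1+3\omega\xi/b$, and all the associated functions are given by
\begin{align}
  \Psi_{n,m} &= \frac{c_{n,0}}{(16ab)^m}\sum_{k=0}^m r^{(n,m)}_k\left(\frac{3\omega}{b}\right)^k
     u^{n-m+k}P_{m-k}\Psi_0, \label{eq:quartic}\\
  r^{(n,m)}_k &= \sum_{j=0}^k 2^j\binom{1/2}{j}\binom{\frac{n-1}{2}-m}{k-j}. \label{eq:r}
\end{align}
For $n\le3$, these are the functions listed in Section~4 of \cite{mq21}. The levels $n=4$, 5, and 6 are discussed in Section~8.2.

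Equation (\ref{eq:quartic}) is singular at $b=0$, where the Jordan structure changes. For $b=0$ and $\omega\ne0$, we have $p=2$ and $Y=(48a\omega)^{1/2}\xi$. Equation (\ref{eq:main}) then gives
\begin{equation}
  \Psi_{n,m} = \gamma\,(48a\omega)^{(n-2m)/4}\,u^{n-m}P_m\Psi_0, \qquad (H-E_n)\Psi_{n,m}=\Psi_{n,m-2}.
\end{equation}
Each excited level now has a second eigenfunction $\Psi_{n,1}$, which is not annihilated by $A^-$. For $n=1$, it is proportional to $(az-\omega\zb^3)\Psi_0$. This can be checked directly from
\begin{equation}
  \Psi_0^{-1}H\Psi_0 = -4\partial_z\partial_{\zb} + 4a(z\partial_z+\zb\partial_{\zb}+1) + 4F'(\zb)\partial_z.
\end{equation}

\section{Anharmonic oscillator with cubic and sextic terms}

The two other examples of \cite{mq21} can be treated together by taking
\begin{equation}
  H = -4\partial_z\partial_{\zb} + 4a^2z\zb + 8a\bigl(b\zb^2+\epsilon_3\zb^3+\omega\zb^4+\epsilon_6\zb^6\bigr),
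\end{equation}
that is, $F = b\zb^2+\frac{2}{3}\epsilon_3\zb^3+\frac{1}{2}\omega\zb^4+\frac{1}{3}\epsilon_6\zb^6$. In this case,
\begin{align}
  W &= 16ab\,\xi+48a\omega\,\xi^2+160a\epsilon_6\,\xi^3, \nonumber\\
  X &= -B^+ - 2bu - 8\epsilon_3u^2 - 6\omega u^3 - 5\epsilon_6u^5, \nonumber\\
  \Theta_2 &= 4\epsilon_3u - 3\omega u^2 - 20\epsilon_6u^4, \nonumber\\
  \Theta_3 &= 2\omega u - \tfrac{20}{3}\epsilon_6u^3, \qquad \Theta_4 = 10\epsilon_6u^2, \qquad
  \Theta_5 = \epsilon_6u,
\end{align}
and $\Theta_j=0$ for $j\ge6$. Inserting these expressions in (\ref{eq:main}) gives every $\Psi_{n,m}$. For $b\ne0$, the first two associated functions of an arbitrary level are
\begin{align}
  \Psi_{n,1} &= \frac{c_{n,0}}{16ab}\,u^{n-1}\left\{X+\frac{3(n-1)\omega}{2b}\,u\right\}\Psi_0, \\
  \Psi_{n,2} &= \frac{c_{n,0}}{(16ab)^2}\,u^{n-2}\biggl\{\frac{X^2}{2}+\Theta_2+\frac{3(n-3)\omega}{2b}\,uX
     \nonumber\\
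  &\qquad {}+\left[\frac{9(n^2-8n+11)\omega^2}{8b^2}+\frac{5(n-2)\epsilon_6}{b}\right]u^2\biggr\}\Psi_0.
\end{align}
The results of Sections~5 and 6 of \cite{mq21} are the cases $n\le2$ with $\epsilon_6=0$ and $\epsilon_3=0$, respectively.

For $b=0$, the level $E_n$ has $\min(2,n+1)$ blocks if $\omega\ne0$, and $\min(3,n+1)$ blocks if $\omega=0$ and $\epsilon_6\ne0$. If only the cubic term is present, $H$ is diagonalizable.

\section{Hidden algebra and integrals of motion}

The operator $S$ commutes with $u$ and $v$. By (\ref{eq:deriv}), it transforms $s$ and $t$ into
\begin{equation}
  \tilde{s} = SsS^{-1} = s+(\partial_y\chi)(u,v), \qquad \tilde{t} = StS^{-1} = t-(\partial_x\chi)(u,v).
  \label{eq:dressed}
\end{equation}
Hence $(\tilde{t},u)$ and $(v,\tilde{s})$ are two commuting pairs of boson operators, and
\begin{equation}
  H = 4a(\tilde{N}+1)+W(K), \qquad \tilde{N} = u\tilde{t}+\tilde{s}v. \label{eq:H-dressed}
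\end{equation}
The products $u\tilde{t}$, $uv$, $\tilde{s}\tilde{t}$, $\tilde{s}v$ span a $\mathfrak{gl}(2)$ algebra acting within each $\V_n$, and the symmetrized quadratic expressions span $\mathfrak{sp}(4)$. These algebras, found in \cite{mq22a} for the quadratic interaction, therefore exist for every $F$.

Let now $F$ be a polynomial. We determine all the integrals of motion, by which we mean the differential operators $L$ with polynomial coefficients such that $[H,L]=0$. Since $\chi$ is a polynomial, (\ref{eq:dressed}) defines an automorphism of the algebra of such differential operators. The monomials $u^i\tilde{s}^j\tilde{t}^kv^l$ thus form a basis of this algebra. The commutator with $\tilde{N}$ multiplies each of them by its weight $w=i+j-k-l$.

As $[\tilde{N},H]=0$, each component $L_w$ of given weight commutes with $H$, which means that $4awL_w=-[W(K),L_w]$. The commutator with $W(K)$ lowers the total degree in $\tilde{s}$ and $\tilde{t}$, so $L_w=0$ for $w\ne0$. The integrals are therefore the operators of weight zero that commute with $W(K)$.

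If $F$ is odd, then $W=0$, and the integrals are exactly the polynomials in the $\mathfrak{gl}(2)$ generators. In particular, $H$ is superintegrable, with independent integrals $H$, $K$, and $u\tilde{t}-\tilde{s}v$. For a cubic $F$, this is known: up to a rescaling, the potential belongs to the family $E_{10}$ of \cite{kalnins}, studied algebraically in \cite{mq22b}. The present argument covers odd polynomials of any degree.

If $F$ is not odd, we first show that $[K,L]=0$. Suppose otherwise. Repeated commutation with $K$ eventually annihilates $L$, so it produces an integral $M$ such that $[K,M]\ne0$ and $[K,[K,M]]=0$. Then
\begin{equation}
  0=[W(K),M]=W'(K)\,[K,M].
\end{equation}
This is impossible, because $W'(K)\ne0$ and a product of nonzero differential operators with polynomial coefficients is nonzero.

Consider next the part of $L$ of highest total degree $2d$, regarded as a polynomial in four commuting variables. It has degree $d$ in $(u,\tilde{s})$ and degree $d$ in $(v,\tilde{t})$. Since $[K,\tilde{s}]=u$ and $[K,\tilde{t}]=-v$, it is annihilated by $u\partial_{\tilde{s}}-v\partial_{\tilde{t}}$. This is the $\mathfrak{sl}(2)$ raising operator on the product of two representations of spin $d/2$. By the Clebsch-Gordan series, its kernel has dimension $d+1$, so it is spanned by $(uv)^j(u\tilde{t}+\tilde{s}v)^{d-j}$, $0\le j\le d$. Subtracting from $L$ the corresponding combination of the integrals $K^j\tilde{N}^{d-j}$ lowers its degree. By induction, $L$ is a polynomial in $K$ and $\tilde{N}$ or, by (\ref{eq:H-dressed}), in $H$ and $A^+A^-$.

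For polynomial interactions, $H$ is therefore superintegrable if and only if it is diagonalizable, that is, if and only if $F$ is odd.

\section{Conclusion}

We have solved the model of \cite{cannata12} for an arbitrary entire function $F$. An explicit transformation preserving the scalar product reduces its Hamiltonian to an isotropic oscillator plus a function of $A^+A^-$. A residue calculation then normalizes all the Jordan chains. The resulting formula (\ref{eq:main}) replaces the level-by-level calculations of \cite{cannata12, mq21} and contains no undetermined coefficient.

We have also proved the resolution of identity and shown that the Jordan structure depends only on the lowest even power in the interaction. Without a quadratic term, there are additional eigenfunctions. Without any even term, the Hamiltonian is diagonalizable and, in the polynomial case, superintegrable.

The spectral statements refer to the space $\D$ with the bilinear form (\ref{eq:sp}). They do not concern realizations of $H$ in $L^2(\mathbb{R}^2)$, which does not contain the ground state when $F$ is a polynomial of degree three or more. It would be interesting to see whether the method applies to anharmonic versions of the resonant models of \cite{fring26a, fring26b}.

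\section{Appendix}

\subsection{Direct evaluation of the scalar products}

We give here a proof that the functions (\ref{eq:main}) satisfy (\ref{eq:cond2}) which does not use $S$. For an entire function $G$, Eq.~(\ref{eq:sp}) gives, order by order in $\lambda$,
\begin{equation}
  \int e^{-2az\zb+2a\lambda z}\,G(\zb)\,d{\bf x} = \frac{\pi}{2a}\,G(\lambda).
\end{equation}
Combining this with (\ref{eq:symbol}) and (\ref{eq:B-gen}), and taking $\lambda=\tau+\tau'$, we obtain
\begin{equation}
  \gamma^2\sca{g(u)e^{-\tau B^+}\Psi_0}{h(u)e^{-\tau'B^+}\Psi_0}
  = g(\tau')\,h(\tau)\,e^{2F(\tau+\tau')-2F(\tau)-2F(\tau')}.
\end{equation}
By (\ref{eq:Theta}) and the antisymmetry of $\chi$, the exponent equals $-\Theta(\tau',\tau)-\Theta(\tau,\tau')$. For the functions (\ref{eq:main}), the exponentials therefore cancel, and
\begin{equation}
  \sca{\Psi_{n,m}}{\Psi_{n',m'}} = [\tau^n\tau'^{\,n'}]\,\rho_{n,m}(\tau\tau')\,\rho_{n',m'}(\tau\tau').
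\end{equation}
This vanishes for $n\ne n'$ and is the residue in (\ref{eq:ortho}) for $n=n'$.

\subsection{Fourth, fifth, and sixth excited states of the quartic anharmonic oscillator}

Besides $P_0=1$ and $P_1=X$, the first polynomials (\ref{eq:P-quartic}) are
\begin{align}
  P_2 &= \tfrac{1}{2}X^2-3\omega u^2, \nonumber\\
  P_3 &= \tfrac{1}{6}X^3-3\omega u^2X+2\omega u, \nonumber\\
  P_4 &= \tfrac{1}{24}X^4-\tfrac{3}{2}\omega u^2X^2+2\omega uX+\tfrac{9}{2}\omega^2u^4, \nonumber\\
  P_5 &= \tfrac{1}{120}X^5-\tfrac{1}{2}\omega u^2X^3+\omega uX^2+\tfrac{9}{2}\omega^2u^4X-6\omega^2u^3, \nonumber\\
  P_6 &= \tfrac{1}{720}X^6-\tfrac{1}{8}\omega u^2X^4+\tfrac{1}{3}\omega uX^3+\tfrac{9}{4}\omega^2u^4X^2
     -6\omega^2u^3X-\tfrac{9}{2}\omega^3u^6+2\omega^2u^2.
\end{align}
The following table lists the numbers $r^{(n,m)}_k$ of Eq.~(\ref{eq:r}) for the whole level $n=6$ and for three lower functions.
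\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
 (n,m) & k=0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
 (4,4) & 1 & -\frac32 & \frac{11}{8} & -\frac{7}{16} & -\frac{205}{128} & & \\
 (5,4) & 1 & -1 & \frac12 & \frac12 & -\frac{17}{8} & & \\
 (5,5) & 1 & -2 & \frac52 & -2 & -\frac18 & \frac{19}{4} & \\ \hline
 (6,1) & 1 & \frac52 & & & & & \\
 (6,2) & 1 & \frac32 & -\frac18 & & & & \\
 (6,3) & 1 & \frac12 & -\frac58 & \frac{13}{16} & & & \\
 (6,4) & 1 & -\frac12 & -\frac18 & \frac{15}{16} & -\frac{261}{128} & & \\
 (6,5) & 1 & -\frac32 & \frac{11}{8} & -\frac{7}{16} & -\frac{205}{128} & \frac{1331}{256} & \\
 (6,6) & 1 & -\frac52 & \frac{31}{8} & -\frac{69}{16} & \frac{347}{128} & \frac{637}{256} & -\frac{13909}{1024}
\end{array}
\end{equation*}
The expansion observed in \cite{mq21} for $n\le5$ contains only monomials of degree at least $n-2$ in $A^+$ and $B^+$. It does not extend to $n=6$, because the last term of $P_6$ has degree $n-4$.

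For $n=4$ and 5, Eq.~(\ref{eq:quartic}) differs in some coefficients from the arXiv text of \cite{mq21}. The coefficients of $u^l(B^+)^0$ in $P_l$, for $l=0,1,\ldots,5$, are
\begin{gather*}
  1, \qquad -2b, \qquad 2b^2-3\omega, \qquad -\tfrac43b^3+6b\omega, \\
  \tfrac23b^4-6b^2\omega-\tfrac{15}{2}\omega^2, \qquad -\tfrac{4}{15}b^5+4b^3\omega+15b\omega^2.
\end{gather*}
With the table, they give for the coefficients of $(A^+)^n\Psi_0$ in $\Psi_{4,4}$, $\Psi_{5,4}$, and $\Psi_{5,5}$, respectively,
\begin{gather}
  -\frac{c_{4,0}}{128a^4b}\,\frac{49815\omega^4+5184b^2\omega^3+3744b^4\omega^2-256b^8}{3145728a^4b^7},
     \label{eq:44}\\
  \frac{c_{5,0}}{256a^5b}\,\frac{4131\omega^4+972b^2\omega^3+396b^4\omega^2+48b^6\omega-16b^8}{196608a^4b^7}, \\
  -\frac{c_{5,0}}{256a^5b}\,\frac{69255\omega^5+10935b^2\omega^4+4320b^4\omega^3+1260b^6\omega^2-16b^{10}}
     {7864320a^5b^9}.
\end{gather}
In (\ref{eq:44}), Ref.~\cite{mq21} has 2208 instead of 3744, which amounts to adding $4\omega^2(16ab)^{-4}\Psi_{4,0}$ to $\Psi_{4,4}$. This preserves (\ref{eq:cond1}), but changes $\sca{\Psi_{4,4}}{\Psi_{4,4}}$ from zero to $8\omega^2(16ab)^{-4}$. The other two coefficients also differ from the printed ones. By the uniqueness proved in Section~3.2, these three functions should be taken from (\ref{eq:quartic}).

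\end{document}
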